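\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{constr}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Stn}{\mathrm{Stn}}
\newcommand{\mStn}{\mathrm{mStn}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Cw}{\mathrm{Cat}_{(\infty,\omega)}}
\newcommand{\Map}{\mathrm{Map}}
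\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Tel}{\mathrm{Tel}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\at}[1]{\langle #1\rangle}

\title[A chain complex model for weak higher categories]{A chain complex model for weak higher categories and their Gray tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $\infty$-category of $(\infty,\omega)$-categories, with its Gray tensor product, is a monoidal localization of an ordinary category of chain complexes. The objects are strong Steiner complexes with a set of marked basis elements, and the product is the usual tensor product of complexes. The weak equivalences form the smallest class satisfying four elementary conditions.

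These complexes form a cofibration category. The finite ones present the finite $(\infty,\omega)$-categories, and larger classes of weak equivalences give $(\infty,n)$-categories for every $n$.

Finally, we prove that for $2\leq n\leq\omega$ no model structure on strict $n$-categories with the Thomason weak equivalences is monoidal for the Gray tensor product.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares two settings for the lax Gray tensor product: \emph{strict} $\omega$-categories and \emph{weak} ones, or $(\infty,\omega)$-categories. In the strict setting the product can be computed by linear algebra. Steiner \cite{Steiner} showed that based chain complexes satisfying two combinatorial conditions embed fully faithfully into strict $\omega$-categories, and on these complexes the Gray tensor product is the tensor product of chain complexes.

In the weak setting the product has been constructed on categories of presheaves, possibly with markings: on complicial sets by Verity \cite{Verity}, on cubical sets by Campion, Kapulkin and Maehara \cite{CKM}, and by Day convolution by Campion \cite{CamGray}. Campion also proved that the weak and strict products agree on Steiner's complexes, and that these are dense among $(\infty,\omega)$-categories. A general $(\infty,\omega)$-category is thus the colimit of a homotopy coherent diagram of complexes. It is natural to ask whether the coherent diagrams can be dispensed with. Is the weak theory, together with its Gray tensor product, obtained from the strict one just by inverting a class of morphisms?

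The known monoidal homotopy theories of strict $\omega$-categories, due to Ara and Lucas \cite{AL} and, with markings, to Henry and Loubaton \cite{HL}, present strict theories. In the other direction, several theorems recover a weak theory from strict objects, but say nothing about the Gray tensor product. Gagna \cite{Gagna} showed that strict $n$-categories and augmented directed complexes model homotopy types. The Thomason model structure on strict $n$-categories conjectured by Ara and Maltsiniotis \cite{AMThomason} was recently constructed in \cite{OAI}. Barwick and Kan modelled $(\infty,1)$-categories by relative categories \cite{BK}, and their $n$-fold analogues by categories with several distinguished subcategories \cite{BKn}.

We answer the question positively. A \emph{marked Steiner complex} is a strong Steiner complex with a chosen set of basis elements of positive degree. It presents an $(\infty,\omega)$-category $LA$, obtained by inverting the marked cells. A \emph{localizer} is a class of morphisms of marked Steiner complexes which satisfies $2$-out-of-$6$, is stable under gluing and directed unions, and contains three explicit families of maps; see Definition~\ref{def:localizer}. This definition refers only to chain complexes.

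\begin{theoremA}\label{thmA}
Marked Steiner complexes form a cofibration category whose weak equivalences are the smallest localizer. The functor $L$ identifies its localization with the $\infty$-category $\Cw$ of $(\infty,\omega)$-categories.
\end{theoremA}

The minimality statement is modelled on Cisinski's theorem that the weak homotopy equivalences form the smallest basic localizer of categories \cite{CisMin}. The equivalence respects tensor products, and no resolution is needed before tensoring.

\begin{theoremA}\label{thmB}
The tensor product of marked Steiner complexes preserves weak equivalences in each variable, and $L$ exhibits $\Cw$, with the Gray tensor product, as their monoidal localization. For each $n\geq 0$, the same holds for $(\infty,n)$-categories and a larger localizer.
\end{theoremA}

The model also respects finiteness. Call an $(\infty,\omega)$-category \emph{finite} if it can be built from globes by finite colimits.

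\begin{theoremA}\label{thmC}
The localization of the category of finite marked Steiner complexes is the full subcategory of $\Cw$ on the finite $(\infty,\omega)$-categories.
\end{theoremA}

In particular, a finite weak $\omega$-category is specified, coherences included, by finitely many integer matrices and a set of marked basis elements.

Our proofs rest on two theorems of Campion, recalled as Theorems~\ref{thm:pasting} and~\ref{thm:gray}. The difficulty is that Steiner complexes are not closed under pushouts, because gluing creates loops. We single out a class of inclusions, similar in spirit to Thomason's Dwyer maps \cite{Thomason}, which can be pushed out along \emph{any} morphism and still contains the ends of mapping cylinders.

One might hope for a monoidal Quillen model structure on all strict $\omega$-categories instead. This fails already for homotopy types. The case $n=1$ of the next result is due to Pavlov \cite[Proposition 4.1]{Pavlov}, whose argument we adapt.

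\begin{theoremA}\label{thmD}
Let $2\leq n\leq\omega$. No model structure on strict $n$-categories whose weak equivalences are the Thomason equivalences satisfies the pushout-product axiom for the Gray tensor product, or for the cartesian product.
\end{theoremA}

\subsection*{Outline}
Section~\ref{sec:prelim} recalls Steiner's and Campion's results and defines $L$. Section~\ref{sec:cof} introduces cofibrations and localizers, and states the main theorem. Its proof relies on the properties of $L$ established in Section~\ref{sec:L}, and is given in Section~\ref{sec:proof}. We treat finite complexes in Section~\ref{sec:finite} and the tensor product in Section~\ref{sec:gray}. Section~\ref{sec:nogo} proves Theorem~\ref{thmD}.

\section{Higher categorical preliminaries}\label{sec:prelim}

We write $\cP(-)$ for presheaves of spaces. Localizations are taken in the $\infty$-categorical sense, and in a larger universe when needed.

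\subsection{Steiner complexes}

A \emph{based complex} is a non-negatively graded chain complex $A$ of abelian groups, with a homogeneous basis and an augmentation $e\colon A_0\to\mathbb Z$ such that $e\partial=0$. A chain is \emph{positive} if its coefficients are non-negative. Each chain $x$ is uniquely a difference $x^+-x^-$ of positive chains with disjoint supports. A \emph{morphism} is a chain map which preserves augmentations and positive chains. Subcomplexes are always spanned by basis elements, and a complex is \emph{finite} if its basis is.

The \emph{atom} of a basis element $b$ of degree $n$ is the unique family of positive chains $\at b^\pm_k\in A_k$, for $k\leq n$, such that $\at b^\pm_n=b$ and, for $k<n$,
\begin{equation}\label{eq:atom}
\partial\at b^\pm_{k+1}=\at b^+_k-\at b^-_k,\qquad \at b^+_k\text{ and }\at b^-_k\text{ have disjoint supports.}
\end{equation}
We put $\at b_k^\pm=0$ for $k>n$. For basis elements $a$ and $b$, write $a\prec b$ if $a$ occurs in $(\partial b)^-$ or $b$ occurs in $(\partial a)^+$.

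\begin{defn}
A based complex is a \textbf{Steiner complex} if $e\at b_0^\pm=1$ for every basis element $b$, and the relation $\prec$ has no cycles. We denote their category by $\Stn$. They are often called \emph{strong} Steiner complexes.
\end{defn}

\begin{notation}
The globe $\D_n$ has basis $d_n$ and $d_k^\pm$ for $k<n$. The boundary of each basis element of degree $k>0$ is $d_{k-1}^+-d_{k-1}^-$. Omitting $d_n$ gives the subcomplex $\partial\D_n$. The degeneracy $\D_n\to\D_{n-1}$ sends $d_n$ to $0$ and $d_{n-1}^\pm$ to $d_{n-1}$.

The morphisms $\D_n\to A$ are the $n$-cells of a strict $\omega$-category $\nu A$. The \emph{top chain} of a cell is the image of $d_n$; it is additive under all compositions. We regard an atom as a cell $\at b\colon\D_{|b|}\to A$.
\end{notation}

\begin{theorem}[Steiner \cite{Steiner,SteinerTheta}]\label{thm:steiner}
The functor $\nu$ is fully faithful on $\Stn$, its image contains Joyal's category $\Theta$, and $\nu A$ is freely generated by the atoms of $A$. The tensor product of Steiner complexes, with $\partial(a\otimes b)=\partial a\otimes b+(-1)^{|a|}a\otimes\partial b$, is a Steiner complex with atoms
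\begin{equation}\label{eq:tensoratom}
\at{a\otimes b}^\epsilon_r=\sum_{p+q=r}\at a^\epsilon_p\otimes\at b_q^{(-1)^p\epsilon}.
\end{equation}
\end{theorem}

We regard $\Theta$ as a full subcategory of $\Stn$. The functor $\nu$ takes $\otimes$ to the strict Gray tensor product; see \cite[Appendix A]{AMJoin}.

\subsection{Weak higher categories}

Let $T_n\in\Theta$ consist of three $n$-cells $a_1,a_2,a_3$ with $\partial a_i=x_i-x_{i-1}$. The composites $a_1+a_2$ and $a_2+a_3$ define two morphisms $\D_n\to T_n$.

Following Rezk \cite{Rezk}, an $(\infty,\omega)$-category is a presheaf $X\in\cP(\Theta)$ satisfying two conditions. It is \emph{Segal}: it takes the decompositions of objects of $\Theta$ as globular sums to limits. It is \emph{complete}: the maps
\begin{equation}\label{eq:complete}
X(\D_{n-1})\longrightarrow X(T_n)\times_{X(\D_n)^2}X(\D_{n-1})^2
\end{equation}
are equivalences for $n\geq1$. These presheaves form the presentable $\infty$-category $\Cw$. For such an $X$, the map $X(\D_{n-1})\to X(\D_n)$ is a monomorphism, and its image consists of the \emph{invertible} $n$-cells. Thus $\D_n\to\D_{n-1}$ is an epimorphism in $\Cw$. The $(\infty,n)$-categories are the objects that are local for $\D_k\to\D_{k-1}$ for all $k>n$.

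The strict $\omega$-categories $\nu A$ have no invertible cells other than identities. Their $\Theta$-nerves \cite{Berger} therefore define a fully faithful functor
\[U\colon\Stn\to\Cw,\]
which preserves directed unions of subcomplexes. We write $\D_n$ for $U\D_n$.

\begin{theorem}[Campion \cite{CamPaste}]\label{thm:pasting}
Let $A$ be a finite Steiner complex and $b$ a basis element of maximal degree $n$. Then $UA$ is the pushout in $\Cw$ of $U\partial\D_n\to\D_n$ along the map $U\partial\D_n\to U(A\setminus b)$ given by the boundary of $\at b$.
\end{theorem}

Campion proves this for torsion-free complexes, which include Steiner complexes by \cite{Forest}.

\begin{theorem}[Campion \cite{CamGray}]\label{thm:gray}
There is a monoidal structure $\boxtimes$ on $\Cw$, the \textbf{Gray tensor product}, which preserves colimits in each variable and for which the restriction of $U$ to finite Steiner complexes is monoidal.
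\end{theorem}

See also \cite[Remark 2.4.10]{Masuda}. Every Steiner complex is the directed union of its finite subcomplexes, so $\Stn$ is a full monoidal subcategory of the ind-completion of the finite complexes. Since $U$ preserves directed unions, it is monoidal on all of $\Stn$.

\subsection{Marked complexes}

\begin{defn}
A \textbf{marked Steiner complex} is a Steiner complex with a set of basis elements of positive degree, called \emph{marked}. Morphisms must send each marked element to a sum, possibly empty, of marked elements. We denote this category by $\mStn$, and a skeleton of its full subcategory of finite complexes by $\cA$. It is monoidal, with $a\otimes b$ marked whenever $a$ or $b$ is.
\end{defn}

We regard Steiner complexes as marked ones with no marked elements. We write $A^\flat$ for $A$ with its marking removed, and $UA$ for $UA^\flat$. The complex $\D_n^\sharp$ is $\D_n$ with only $d_n$ marked. A subcomplex carries the induced marking. From now on, ``complex'' means marked Steiner complex.

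\begin{lemma}\label{lem:top}
Let $x$ be an $n$-cell of $A$, with $n\geq 1$. If $\varphi\colon UA\to X$ inverts the atom of every basis element occurring in the top chain of $x$, then it inverts $x$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:steiner}, $x$ is a composite of $n$-dimensional atoms and identities. Top chains are additive, so each of these atoms occurs in the top chain of $x$. Invertible $n$-cells of $X$ are those equivalent to identities, and so they are closed under all compositions.
\end{proof}

\begin{constr}\label{constr:L}
For a complex $A$, let $UA\to LA$ be the pushout of $\coprod_b\D_{|b|}\to\coprod_b\D_{|b|-1}$ along the atoms $\at b$ of the marked elements $b$. It is an epimorphism, and $\Map(LA,X)$ is the union of the components of $\Map(UA,X)$ on the functors that invert all marked atoms.

Let $\cE$ be the full subcategory of $\mStn\times_{\Cw}\Fun([1],\Cw)$ on the pairs $(A,UA\to X)$ whose arrow has this universal property. By Lemma~\ref{lem:top}, for every morphism $A\to B$ the composite $UA\to UB\to LB$ extends uniquely to $LA$. Hence the projection $\cE\to\mStn$ is an equivalence. Its inverse, followed by evaluation at the target, is a functor
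\[L\colon\mStn\to\Cw.\]
\end{constr}

\section{The cofibration category}\label{sec:cof}

We now describe the homotopy theory of complexes. The definitions of cofibrations and localizers do not use $\Cw$.

\subsection{Gluing squares and cofibrations}

An \emph{inclusion} is a morphism which maps the basis injectively into the basis. It preserves atoms, but its target may have additional marked elements.

\begin{defn}\label{def:gluing}
Consider a commutative square of complexes
\[
\begin{tikzcd}
A\ar[r,"f"]\ar[d,"i"'] & A'\ar[d,"i'"]\\
B\ar[r,"g"'] & B'
\end{tikzcd}
\]
in which $i$ and $i'$ are inclusions. Call a basis element of $B$ \emph{new} if it is not in $A$, or if it is marked in $B$ but not in $A$. The square is a \textbf{gluing square} if
\begin{enumerate}
\item $g$ maps the basis elements outside $A$ bijectively to those outside $A'$,
\item for every new $b$, the chain $g(b)$ is a basis element and $g\circ\at b=\at{g(b)}$,
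\item the marked elements of $B'$ are those of $A'$ and the $g(b)$ with $b$ new and marked.
\end{enumerate}
\end{defn}

A gluing square is a pushout of chain complexes by (i), and it follows from (i) and (iii) that it is a pushout in $\mStn$.

\begin{ex}\label{ex:gluing}
Binary direct sums are gluing squares with $A=0$. The $n$-skeleton of $A^\flat$ is glued from its $(n-1)$-skeleton along $\bigoplus\partial\D_n\to\bigoplus\D_n$, using the atoms of degree $n$; one may also attach these cells one at a time. Likewise, $A$ is glued from $A^\flat$ along $\bigoplus_b\D_{|b|}\to\bigoplus_b\D^\sharp_{|b|}$, using the marked atoms.
\end{ex}

\begin{defn}
A \textbf{cofibration} is a morphism isomorphic to the inclusion of a subcomplex $A\subseteq B$ such that, for every basis element $b$ outside $A$, no basis element of $A$ occurs in $(\partial b)^-$.
\end{defn}

Cofibrations are closed under composition and direct sums, and $0\to A$ is always a cofibration. The next result is the reason for the definition.

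\begin{prop}\label{prop:pushout}
Let $i\colon A\to B$ be a cofibration and $f\colon A\to A'$ any morphism. Then they can be completed to a gluing square in which $i'$ is a cofibration.
\end{prop}

\begin{proof}
Let $B'$ be the pushout of augmented chain complexes. Give it the basis formed by that of $A'$ and the new elements of $B$, marked as they are in $A'$ and $B$. The map $g\colon B\to B'$ preserves positive chains.

Let $b$ be new. The chains $\at b_k^-$ involve only new elements. Indeed, each element of $\at b_k^-$ occurs in $(\partial c)^-$ for some $c$ in $\at b_{k+1}^-$, and we conclude by downward induction. The map $g$ fixes the new elements and sends the others into $A'$. Hence, for $k<|b|$, the positive chains $g\at b_k^-$ and $g\at b_k^+$ still have disjoint supports. By \eqref{eq:atom} they form the atom of $g(b)$, which therefore satisfies the augmentation condition.

In particular $(\partial g(b))^\pm=g((\partial b)^\pm)$. So there is no relation $a'\prec g(b)$ with $a'$ in $A'$, and among new elements the relation $\prec$ is the same as in $B$. A cycle would then lie entirely in $A'$ or entirely among the new elements, which is impossible. Thus $B'$ is a Steiner complex and $i'$ is a cofibration.
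\end{proof}

\begin{constr}\label{constr:cyl}
Let $I$ be the complex with vertices $v_0,v,v_1$ and two marked edges $e_0,e_1$, where $\partial e_j=v_j-v$. Since
\[\partial(e_j\otimes a)=v_j\otimes a-v\otimes a-e_j\otimes\partial a,\]
the inclusion $A\oplus A\to I\otimes A$ at $v_0$ and $v_1$ is a cofibration. For $f\colon A\to B$, let $\Cyl(f)$ be its pushout along $\id\oplus f$. The map $I\to\D_0$ induces a factorization
\[A\longrightarrow\Cyl(f)\longrightarrow B\]
of $f$. The first map is the composite $A\to A\oplus B\to\Cyl(f)$, so it is a cofibration.
\end{constr}

\subsection{Localizers}

We need one more family of complexes, which will encode completeness.

\begin{notation}
For $n\geq1$, let $E_n$ be obtained from $T_n$ by adding marked elements $u_1,u_2$ of degree $n$ and marked elements $\mu_1,\mu_2$ of degree $n+1$, with
\[\partial u_j=x_{j+1}-x_{j-1},\qquad\partial\mu_j=a_j+a_{j+1}-u_j.\]
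The augmentation condition is immediate, and $\prec$ is contained in the linear order
\[d_0^-,\dots,d_{n-2}^-,\;x_0,u_1,\mu_1,a_1,x_1,u_2,\mu_2,a_2,x_2,a_3,x_3,\;d_{n-2}^+,\dots,d_0^+.\]
So $E_n$ is a complex. There is a morphism $E_n\to\D_{n-1}$ sending each $x_j$ to $d_{n-1}$.
\end{notation}

\begin{defn}\label{def:localizer}
A \textbf{localizer} is a class $\cW$ of morphisms of $\mStn$ with the following properties.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item It contains the isomorphisms and satisfies $2$-out-of-$6$.
\item If a morphism of gluing squares is in $\cW$ at $A$, $B$ and $A'$, then it is in $\cW$ at $B'$.
\item If $f\colon A\to B$ is the directed union of morphisms $A_\lambda\to B_\lambda$ in $\cW$ between subcomplexes, then $f$ is in $\cW$.
\item It contains $I\otimes A\to A$ for every complex $A$, and it contains $\D_n^\sharp\to\D_{n-1}$ and $E_n\to\D_{n-1}$ for every $n\geq1$.
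\end{enumerate}
\end{defn}

\subsection{The main theorem}

By a \emph{cofibration category} we mean a category with an initial object and two subcategories containing the isomorphisms, the cofibrations and the weak equivalences, subject to the following axioms. Weak equivalences satisfy $2$-out-of-$6$, and all objects are cofibrant. Pushouts of (trivial) cofibrations exist and are (trivial) cofibrations. Every morphism factors as a cofibration followed by a weak equivalence.

For a set $S$ of morphisms of $\mStn$, let $\Cw^S\subseteq\Cw$ be the reflective subcategory of $LS$-local objects. Let $L_S\colon\mStn\to\Cw^S$ be $L$ followed by the reflection, and let $\cW_S$ be the class of morphisms that $L_S$ inverts. Theorem~\ref{thmA} is the case $S=\emptyset$ of the next result.

\begin{theorem}\label{thm:main}
For every set $S$ of morphisms of $\mStn$,
\begin{enumerate}
\item $\cW_S$ is the smallest localizer containing $S$,
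\item the cofibrations and $\cW_S$ make $\mStn$ a cofibration category,
\item $L_S$ induces an equivalence $\mStn[\cW_S^{-1}]\simeq\Cw^S$.
\end{enumerate}
\end{theorem}

\begin{proof}
The class $\cW_S$ is a localizer by Corollary~\ref{cor:islocalizer}, so (ii) is a case of Proposition~\ref{prop:cofcat}. Minimality is Corollary~\ref{cor:minimal}, and (iii) is Corollary~\ref{cor:equivalence}.
\end{proof}

\section{Properties of the functor \texorpdfstring{$L$}{L}}\label{sec:L}

We show here that $L$ preserves gluing squares and tensor products of objects. We then deduce a presentation of $\Cw$ in terms of finite complexes.

\subsection{Gluing squares}

\begin{lemma}\label{lem:onecell}
The conclusion of Theorem~\ref{thm:pasting} holds for every Steiner complex $A$ and every basis element $b$ such that $A\setminus b$ is a subcomplex.
\end{lemma}

\begin{proof}
By taking directed unions we may assume that $A$ is finite, and we use induction on the size of its basis. If $b$ does not have maximal degree, choose $c$ of maximal degree. Apply Theorem~\ref{thm:pasting} to $c$, both in $A$ and in $A\setminus b$. By cancellation, $UA$ is the pushout of $U(A\setminus b)$ and $U(A\setminus c)$ under $U(A\setminus\{b,c\})$. By induction, $U(A\setminus c)$ is obtained from $U(A\setminus\{b,c\})$ by attaching $b$. Pasting the two pushouts gives the claim.
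\end{proof}

\begin{prop}\label{prop:Lgluing}
The functors $U$ and $L$ take gluing squares to pushouts. They also take direct sums and directed unions of subcomplexes to colimits.
\end{prop}

\begin{proof}
Use the notation of Definition~\ref{def:gluing}. Well-order the basis elements $b_\lambda$ of $B$ outside $A$ so that their degrees do not decrease. Adding them in turn gives continuous chains $B_\lambda$ from $A^\flat$ to $B^\flat$, and $B'_\lambda$ from $A'^\flat$ to $B'^\flat$. By Lemma~\ref{lem:onecell}, $UB_{\lambda+1}$ is obtained from $UB_\lambda$ by attaching the cell $\at{b_\lambda}$. Likewise, $UB'_{\lambda+1}$ is obtained from $UB'_\lambda$ by attaching $\at{g(b_\lambda)}=g\circ\at{b_\lambda}$. Hence $UB'_{\lambda+1}$ is the pushout of $UB_{\lambda+1}$ and $UB'_\lambda$ under $UB_\lambda$. Transfinite induction shows that $U$ takes the square to a pushout.

Now consider a functor $UB'\to X$. If it inverts the marked atoms of $B'$, then its restrictions to $UB$ and $UA'$ invert their marked atoms, by Lemma~\ref{lem:top}. The converse holds by conditions (ii) and (iii) of Definition~\ref{def:gluing}. Therefore
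\[\Map(LB',X)\simeq\Map(LB,X)\times_{\Map(UA,X)}\Map(LA',X).\]
We may replace $\Map(UA,X)$ by its subspace $\Map(LA,X)$, so $L$ takes the square to a pushout.

Directed unions are preserved by $U$, and hence by $L$ by its universal property. Both functors preserve the initial object, and a direct sum is a directed union of finite ones.
\end{proof}

\subsection{Tensor products}

The following lemma says that a lax transformation is invertible exactly when all its components are. Statements of this kind are familiar from the complicial model \cite{Verity,Loubaton}. We give a direct proof.

\begin{lemma}\label{lem:pointwise}
Let $B$ be a Steiner complex and $n\geq1$. A functor $\varphi\colon U(\D_n\otimes B)\to X$ factors through the epimorphism $U(\D_n\otimes B)\to U(\D_{n-1}\otimes B)$ if and only if it inverts $\at{d_n\otimes b}$ for every basis element $b$. The same holds with the two factors in the other order.
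\end{lemma}

\begin{proof}
The map is an epimorphism because $-\boxtimes UB$ preserves colimits. It sends $\at{d_n\otimes b}$ to a cell with top chain $0$, so the condition is necessary.

Conversely, suppose the condition holds. Since $UB$ is an iterated colimit of globes, it suffices to factor the restriction of $\varphi$ along each cell $\D_m\to B$. This restriction satisfies the condition by Lemma~\ref{lem:top}. We may thus assume $B=\D_m$ and, by induction on $m$, that $\varphi$ factors through the pushout
\[P=U(\D_n\otimes\D_m)\amalg_{U(\D_n\otimes\partial\D_m)}U(\D_{n-1}\otimes\partial\D_m).\]

Put $r=n+m$. Let $Z\subseteq\D_n\otimes\D_m$ and $Y_0\subseteq\D_{n-1}\otimes\D_m$ be the subcomplexes omitting the top basis elements. Let $Y$ be obtained from $Y_0$ by adding two copies $y^-,y^+$ of $d_{n-1}\otimes d_m$; it is a Steiner complex. Define $q\colon Z\to Y$ by $q(d_{n-1}^\pm\otimes d_m)=y^\pm$, and by the degeneracy $\D_n\to\D_{n-1}$ on the other basis elements. By \eqref{eq:tensoratom}, $q$ preserves the atoms of the elements $d_k^\pm\otimes d_m$. So the left square below is a gluing square.
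\[
\begin{tikzcd}
\D_n\otimes\partial\D_m\ar[r]\ar[d] & \D_{n-1}\otimes\partial\D_m\ar[d] &
\partial\D_{r-1}\ar[r]\ar[d] & Y_0\ar[d]\\
Z\ar[r,"q"'] & Y &
\partial\D_r\ar[r,"s"'] & Y
\end{tikzcd}
\]
Let $s$ be the composite of $q$ with the boundary of $\at{d_n\otimes d_m}$. In formula \eqref{eq:tensoratom} for this atom, $q$ kills the terms involving $d_n$. What remains is $y^\epsilon$ in degree $r-1$, and the atom of $d_{n-1}\otimes d_m$ in lower degrees. So the right square is a gluing square as well.

Proposition~\ref{prop:Lgluing} now gives
\[P\simeq UY\amalg_{U\partial\D_r}\D_r\simeq UY_0\amalg_{U\partial\D_{r-1}}\D_r,\]
where $\D_r\to P$ is the image of $\at{d_n\otimes d_m}$. As $\varphi$ inverts this cell, it factors through
\[UY_0\amalg_{U\partial\D_{r-1}}\D_{r-1}\simeq U(\D_{n-1}\otimes\D_m).\]
The resulting map out of $U(\D_n\otimes\D_m)$ is the one in the statement, since $U$ is fully faithful and the two chain maps agree.

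For the other order the proof is the same, with $q(d_m\otimes d_{n-1}^\epsilon)=y^{(-1)^m\epsilon}$.
\end{proof}

\begin{prop}\label{prop:Ltensor}
For complexes $A$ and $B$, the map $U(A\otimes B)\simeq UA\boxtimes UB\to LA\boxtimes LB$ is the universal functor inverting the marked atoms of $A\otimes B$.
\end{prop}

\begin{proof}
The map $UA\boxtimes UB\to LA\boxtimes UB$ is a pushout of the maps $\D_{|a|}\boxtimes UB\to\D_{|a|-1}\boxtimes UB$ for $a$ marked. By \eqref{eq:tensoratom}, the morphism $\at a\otimes\id$ sends $\at{d_{|a|}\otimes b}$ to $\at{a\otimes b}$. Lemma~\ref{lem:pointwise} then shows that our map universally inverts the atoms $\at{a\otimes b}$ with $a$ marked. Similarly, $UA\boxtimes UB\to UA\boxtimes LB$ universally inverts those with $b$ marked.

It remains to see that the pushout-product of $UA\to LA$ and $UB\to LB$ is invertible. The first map is a pushout of a sum of split epimorphisms, so it is left orthogonal to all monomorphisms. The second is an epimorphism, so it induces monomorphisms on internal homs. The claim follows by adjunction.
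\end{proof}

\subsection{A presentation by finite complexes}

Call a presheaf $F\in\cP(\cA)$ \emph{cellular} if $F(0)$ is contractible, $F$ takes gluing squares to pullbacks, and $F$ inverts the maps $\D_n^\sharp\to\D_{n-1}$.

\begin{lemma}\label{lem:complete}
The restriction to $\Theta$ of a cellular presheaf $F$ is Segal. It is complete if and only if $F$ inverts the maps $E_n\to\D_{n-1}$.
\end{lemma}

\begin{proof}
A globular sum is formed by successive gluing squares, which gives the first claim.

Let $P_n$ be $\D_{n+1}$ with $d_{n+1}$ and $d_n^-$ marked. It is glued from $\D_n\to\D_n^\sharp$ and the source map $\D_n\to\D_{n+1}^\sharp$. The source map is a section of $\D_{n+1}^\sharp\to\D_n$, so $F$ inverts it. Hence $F$ inverts $\D_n^\sharp\to P_n$, and therefore also $P_n\to\D_{n-1}$.

The complex $E_n$ is glued from two copies of the target inclusion $\D_n\to P_n$, along the two composites $\D_n\to T_n$. Thus
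\[F(E_n)\simeq F(T_n)\times_{F(\D_n)^2}F(\D_{n-1})^2,\]
and $F(\D_{n-1})\to F(E_n)$ is identified with \eqref{eq:complete}.
\end{proof}

Let $L_!\colon\cP(\cA)\to\Cw$ be the colimit-preserving extension of $L|_\cA$. Its right adjoint $N$ is given by $NX(A)=\Map(LA,X)$.

\begin{cor}\label{cor:islocalizer}
For every $S$, the class $\cW_S$ is a localizer containing $S$.
\end{cor}

\begin{proof}
Axiom (L1) is clear, and (L2) and (L3) follow from Proposition~\ref{prop:Lgluing}. By construction $L$ inverts $\D_n^\sharp\to\D_{n-1}$. So every $NX$ is cellular, with restriction $X$ to $\Theta$, and $L$ inverts $E_n\to\D_{n-1}$ by Lemma~\ref{lem:complete}. Finally, $I$ is glued from two copies of $\D_1^\sharp$ at a vertex, so $LI\simeq\D_0$. Hence $L$ inverts $I\otimes A\to A$ by Proposition~\ref{prop:Ltensor}.
\end{proof}

The next result is a marked version of Campion's presentations of $\Cw$ by presheaves on computads \cite{CamGray}.

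\begin{prop}\label{prop:presentation}
The functor $N$ is fully faithful. Its essential image consists of the cellular presheaves which invert the maps $E_n\to\D_{n-1}$.
\end{prop}

\begin{proof}
Let $\cA_0\subseteq\cA$ be the full subcategory of unmarked complexes. Its inclusion is left adjoint to $A\mapsto A^\flat$. Hence right Kan extension along $\Theta\subseteq\cA_0\subseteq\cA$ takes $X\in\Cw$ to the presheaf
\[RX(A)=\Map(UA,X),\]
and $NX\to RX$ is a monomorphism. We obtain a monomorphism
\[\Map(NX,NY)\longrightarrow\Map(NX,RY)\simeq\Map(X,Y).\]
It has a section induced by $N$, so it is an equivalence. Thus $N$ is fully faithful.

We have seen that $NX$ has the stated properties. Let $F$ be any presheaf which has them, and put $X=F|_\Theta$. By Lemma~\ref{lem:complete}, $X$ lies in $\Cw$. The unit $F\to RX$ is an equivalence at $0$ and at the globes, and both sides take gluing squares to pullbacks. By induction on the dimension, and then on the size of the basis, it is an equivalence at every object of $\cA_0$.

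For general $A$, Example~\ref{ex:gluing} shows that $F(A)\to F(A^\flat)\simeq RX(A)$ is the pullback of
\[\prod_bX(\D_{|b|-1})\longrightarrow\prod_bX(\D_{|b|})\]
along the marked atoms. So $F\to RX$ is a monomorphism with image $NX$.
\end{proof}

\begin{cor}\label{cor:universal}
Let $\cY$ be a cocomplete $\infty$-category. Suppose that $\Phi\colon\cA\to\cY$ preserves the initial object, takes gluing squares to pushouts, and inverts $\D_n^\sharp\to\D_{n-1}$ and $E_n\to\D_{n-1}$ for all $n$. Then there is a colimit-preserving functor $G\colon\Cw\to\cY$, unique up to equivalence, with $GL|_\cA\simeq\Phi$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:presentation}, $L_!$ is the reflective localization of $\cP(\cA)$ at a set of maps. The hypotheses say that the colimit-preserving extension $\Phi_!$ inverts this set. It therefore inverts the strongly saturated class that the set generates, which consists of all maps inverted by $L_!$ \cite[Proposition 5.5.4.15]{HTT}.
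\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use the following facts about cofibration categories. The first is \cite[Theorem 7.2.7]{RB}, and the others are dual to results of \cite[\S\S7.5 and 7.7]{CisBook}.

\begin{theorem}\label{thm:cofcat}
Let $\cK$ be a cofibration category and $\gamma\colon\cK\to\cD$ its localization.
\begin{enumerate}
\item The morphisms inverted by $\gamma$ are exactly the weak equivalences.
\item The $\infty$-category $\cD$ has finite colimits, and $\gamma$ preserves the initial object and pushouts along cofibrations. A functor from $\cD$ to a finitely cocomplete $\infty$-category preserves finite colimits if its composite with $\gamma$ has these two properties.
\item If $\cK$ has small coproducts, and cofibrations and weak equivalences are closed under them, then $\cD$ has small coproducts and $\gamma$ preserves them.
\end{enumerate}
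\end{theorem}

Fix a localizer $\cW$, and let $\gamma\colon\mStn\to\cD$ be the localization at $\cW$.

\begin{prop}\label{prop:cofcat}
The cofibrations and $\cW$ make $\mStn$ a cofibration category. The $\infty$-category $\cD$ is cocomplete, and $\gamma$ takes direct sums to coproducts.
\end{prop}

\begin{proof}
Pushouts of cofibrations are provided by Proposition~\ref{prop:pushout}. Suppose that the cofibration $i\colon A\to B$ is in $\cW$, and let $f\colon A\to A'$. Apply (L2) to the morphism from the gluing square of $(\id_A,f)$ to that of $(i,f)$. It shows that $i'$ is in $\cW$.

For $f\colon A\to B$, the inclusion $B\to\Cyl(f)$ is a pushout of the cofibration $A\to I\otimes A$ at $v_1$, which is in $\cW$ by (L4). So its retraction $\Cyl(f)\to B$ is in $\cW$, and Construction~\ref{constr:cyl} gives the required factorization.

The class $\cW$ is closed under finite direct sums by (L2), and under all direct sums by (L3). The last claims thus follow from Theorem~\ref{thm:cofcat}.
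\end{proof}

\begin{lemma}\label{lem:gammagluing}
The functor $\gamma$ takes all gluing squares to pushouts.
\end{lemma}

\begin{proof}
Take a square as in Definition~\ref{def:gluing}. Let $B''$ be the pushout of the cofibration $A\to\Cyl(f)$ along $i$. The functor $\gamma$ preserves this pushout. All four of its maps are inclusions, and it is also a gluing square with respect to $i$. It maps to the given square by $\id_A$, $\id_B$ and $\Cyl(f)\to A'$. By (L2), the induced map $B''\to B'$ is in $\cW$, so the two squares have equivalent images in $\cD$.
\end{proof}

\begin{lemma}\label{lem:gammaunion}
If $A$ is the union of subcomplexes $A^0\subseteq A^1\subseteq\cdots$, then $\gamma A$ is the colimit of the $\gamma A^k$.
\end{lemma}

\begin{proof}
Let $\Tel$ be the pushout of the cofibration $\bigoplus_k(A^k\oplus A^k)\to\bigoplus_kI\otimes A^k$ along the map to $\bigoplus_kA^k$ given by the identities and the inclusions $A^k\to A^{k+1}$. Its image under $\gamma$ is the coequalizer of the identity and the shift on $\coprod_k\gamma A^k$, that is, the colimit of the $\gamma A^k$. It remains to show that the projection $\Tel\to A$ is in $\cW$.

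The complex $\Tel$ is the union of the subcomplexes defined by $\Tel^0=A^0$ and
\[\Tel^{k+1}=\Tel^k\amalg_{A^k}\Cyl(A^k\to A^{k+1}).\]
If $\Tel^k\to A^k$ is in $\cW$, then so is $\Tel^{k+1}\to\Cyl(A^k\to A^{k+1})$ by (L2), and hence so is $\Tel^{k+1}\to A^{k+1}$. We conclude by induction and (L3).
\end{proof}

\begin{prop}\label{prop:factor}
There is a colimit-preserving functor $G\colon\Cw\to\cD$ with $GL\simeq\gamma$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:gammagluing} and (L4), Corollary~\ref{cor:universal} applies to $\gamma|_\cA$. It gives $G$ with $GL_!\simeq(\gamma|_\cA)_!$.

For a complex $A$, let $h_A\in\cP(\cA)$ be the presheaf of morphisms into $A$. It is the directed union of the presheaves represented by the finite subcomplexes of $A$. So the natural map $L_!h_A\to LA$ is an equivalence by Proposition~\ref{prop:Lgluing}. We get a natural transformation
\[GLA\simeq(\gamma|_\cA)_!h_A\longrightarrow\gamma A,\]
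which is invertible when $A$ is finite. Both sides take direct sums, gluing squares and unions of countable chains to colimits. By Example~\ref{ex:gluing}, every complex is obtained from finite ones by these operations. So the transformation is invertible.
\end{proof}

\begin{cor}\label{cor:minimal}
If $\cW$ contains $S$, then $\gamma\simeq G_SL_S$ for a colimit-preserving functor $G_S\colon\Cw^S\to\cD$. In particular, $\cW_S\subseteq\cW$.
\end{cor}

\begin{proof}
The functor $G$ preserves colimits and inverts $LS$, so it factors through the reflection onto $\Cw^S$. The last claim follows from Theorem~\ref{thm:cofcat}(i).
\end{proof}

\begin{cor}\label{cor:equivalence}
For $\cW=\cW_S$, the functor $H\colon\cD\to\Cw^S$ induced by $L_S$ is an equivalence.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:Lgluing} and Theorem~\ref{thm:cofcat}, $H$ preserves finite colimits and coproducts, hence all colimits. We have $G_SH\gamma\simeq G_SL_S\simeq\gamma$, so $G_SH\simeq\id$. We also have $HG_SL_S\simeq L_S$. Since $\Cw^S$ is a reflective localization of $\cP(\cA)$, a colimit-preserving functor out of it is determined by its composite with $L_S|_\cA$. Hence $HG_S\simeq\id$.
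\end{proof}

\section{Finite complexes}\label{sec:finite}

Let $\cW^{\mathrm{fin}}$ be the smallest class of morphisms of $\cA$ satisfying (L1), (L2) and (L4) for finite complexes. The following result contains Theorem~\ref{thmC}.

\begin{theorem}\label{thm:finite}
A morphism of finite complexes is inverted by $L$ if and only if it lies in $\cW^{\mathrm{fin}}$. The induced functor $\cA[(\cW^{\mathrm{fin}})^{-1}]\to\Cw$ is fully faithful. Its essential image is the smallest full subcategory which contains the globes and is closed under finite colimits.
\end{theorem}

\begin{proof}
Pushouts and mapping cylinders of finite complexes are finite. So the proofs of Proposition~\ref{prop:cofcat} and Lemma~\ref{lem:gammagluing} show that $\cA$ is a cofibration category, and that its localization $\gamma\colon\cA\to\cD^{\mathrm{fin}}$ takes gluing squares to pushouts. The embedding $y\colon\cD^{\mathrm{fin}}\to\Ind(\cD^{\mathrm{fin}})$ preserves finite colimits. Corollary~\ref{cor:universal} then gives a colimit-preserving functor $G\colon\Cw\to\Ind(\cD^{\mathrm{fin}})$ with $GL|_\cA\simeq y\gamma$.

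By Corollary~\ref{cor:islocalizer}, $L$ inverts $\cW^{\mathrm{fin}}$. The induced functor on $\cD^{\mathrm{fin}}$ preserves finite colimits, so it extends to a colimit-preserving functor $H\colon\Ind(\cD^{\mathrm{fin}})\to\Cw$. We have $HGL|_\cA\simeq L|_\cA$ and $GHy\gamma\simeq y\gamma$. Hence $G$ and $H$ are inverse equivalences, and $Hy$ is fully faithful. The first claim now follows from Theorem~\ref{thm:cofcat}(i).

The image of $Hy$ contains the globes and is closed under finite colimits. Conversely, $LA$ is built from globes by finite colimits whenever $A$ is finite, by Example~\ref{ex:gluing}.
\end{proof}

\begin{ex}
In strict $\omega$-categories, the pushout of $\partial\D_2\to\D_2$ along $\partial\D_2\to\D_0$ is the double delooping of the commutative monoid $\mathbb N$. In $\Cw$ it is the double delooping of the free $E_2$-algebra on a point, so the automorphism groups of its $2$-cells are the braid groups. The weak pushout is presented by the complex $\D_2\amalg_{\partial\D_2}\Cyl(\partial\D_2\to\D_0)$, which has $18$ basis elements.
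\end{ex}

\section{The tensor product of complexes}\label{sec:gray}

We now prove Theorem~\ref{thmB}. For $n\geq0$, let $S_n$ be the set of morphisms $\D_k\to\D_k^\sharp$ with $k>n$, and put $S_\omega=\emptyset$. Then $\Cw^{S_n}$ is the $\infty$-category $\Cat_{(\infty,n)}$.

\begin{theorem}\label{thm:monoidal}
Let $0\leq n\leq\omega$. The class $\cW_{S_n}$ is closed under tensoring on either side with any complex, and $L_{S_n}$ induces an equivalence of monoidal $\infty$-categories
\[(\mStn[\cW_{S_n}^{-1}],\otimes)\simeq(\Cat_{(\infty,n)},\boxtimes).\]
Here, for finite $n$, the product $\boxtimes$ is the Gray tensor product followed by the reflection onto $\Cat_{(\infty,n)}$.
\end{theorem}

\begin{proof}
Give $\Fun([1],\Cw)$ the pointwise monoidal structure. Since $U$ is monoidal, the fibre product in Construction~\ref{constr:L} is a monoidal $\infty$-category. Its full subcategory $\cE$ contains the unit, and is closed under tensor products by Proposition~\ref{prop:Ltensor}. So the equivalence $\cE\to\mStn$ and the evaluation $\cE\to\Cw$ are monoidal. This makes $L$ a monoidal functor.

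Let $k>n$. The morphisms $\D_k\otimes A\to\D_k^\sharp\otimes A$ and $A\otimes\D_k\to A\otimes\D_k^\sharp$ only add marked elements, all of degree at least $k$. Their images under $L$ are therefore inverted by the reflection onto $\Cat_{(\infty,n)}$. Every object of $\Cw$ is of the form $LA$, so this reflection is compatible with $\boxtimes$, and $L_{S_n}$ is monoidal.

It follows that $\cW_{S_n}$ is closed under tensoring. By \cite[Proposition 4.1.7.4]{HA}, the localization at $\cW_{S_n}$ has a monoidal structure through which $L_{S_n}$ factors as a monoidal functor. This functor is an equivalence by Theorem~\ref{thm:main}.
\end{proof}

For $n=0$ the markings can be dropped. Recall that a strict $\omega$-functor is a \emph{Thomason equivalence} if its Street nerve is a weak homotopy equivalence. By \cite{AMNerves}, the $\Theta$-nerve and the multisimplicial nerve give the same homotopy type as the Street nerve.

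\begin{cor}\label{cor:spaces}
Thomason equivalences of Steiner complexes are closed under tensor products. The monoidal localization of $(\Stn,\otimes)$ at them is the $\infty$-category of spaces with the cartesian product.
\end{cor}

\begin{proof}
The reflection onto spaces takes every object of $\Theta$ to a point. So it takes $UA$ to the homotopy type of the $\Theta$-nerve of $\nu A$, and $\cW_{S_0}$ restricts on $\Stn$ to the Thomason equivalences. The natural maps $A^\flat\to A$ lie in $\cW_{S_0}$. Hence the monoidal inclusion $\Stn\to\mStn$ induces an equivalence on localizations. Finally, the product $\boxtimes$ on spaces preserves colimits and has the point as its unit, so it is the cartesian product.
\end{proof}

\section{Non-existence of monoidal Thomason model structures}\label{sec:nogo}

This section proves Theorem~\ref{thmD}, which shows that Corollary~\ref{cor:spaces} does not come from a monoidal model structure on all strict $\omega$-categories. Fix $2\leq n\leq\omega$, and suppose given a model structure on strict $n$-categories whose weak equivalences are the Thomason equivalences. We write $[1]$ for the arrow category.

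\begin{lemma}\label{lem:endpoint}
At least one of the inclusions $\{0\}\to[1]$ and $\{1\}\to[1]$ is a trivial cofibration.
\end{lemma}

\begin{proof}
Both are Thomason equivalences. Factor $\{0\}\to[1]$ as a cofibration $\{a\}\to B$ followed by a trivial fibration $B\to[1]$. Then $B$ is connected. The fibre over $1$ is non-empty, because its map to the point is a trivial fibration. For objects of $B$, write $x\leq y$ if there is a $1$-cell from $x$ to $y$.

Suppose that $a\leq y$ and $y\not\leq a$ for some $y$. Consider a $1$-cell from $a$ to $y$, and the functor $B\to[1]$ which sends $x$ to $0$ exactly when $x\leq a$. Together they exhibit $\{0\}\to[1]$ as a retract of $\{a\}\to B$. Dually, if $y\leq a$ and $a\not\leq y$ for some $y$, then $\{1\}\to[1]$ is such a retract.

If neither case occurs, the set of objects $x$ with $x\leq a\leq x$ is closed under incoming and outgoing $1$-cells. By connectedness it contains every object. This is absurd, since an object over $1$ has no $1$-cell to $a$.
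\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Assume that the pushout-product axiom holds for the Gray tensor product, and that $\{0\}\to[1]$ is a trivial cofibration. Its pushout-product with itself is the inclusion of the span
\[b\xleftarrow{\;f\;}a\xrightarrow{\;g\;}c\]
into the lax square. This inclusion adds an object $z$, two $1$-cells $u\colon b\to z$ and $v\colon c\to z$, and a $2$-cell $\alpha\colon uf\Rightarrow vg$. All its pushouts must be Thomason equivalences.

Let $K$ be the category with two objects $p,q$ and two parallel arrows $p\to q$. Let $C$ be the $2$-category obtained from the span by adding an object $x$, with $C(x,a)=K$, with $C(x,b)$, $C(x,c)$ and $C(x,x)$ terminal, and with no other $1$-cells into $x$. Let $C'$ be the pushout of the lax square along the inclusion of the span into $C$. It may be computed in $2$-categories, since these are closed under colimits in strict $n$-categories.

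An arrow $p\to q$ of $K$ becomes an identity when whiskered with $f$ or with $g$. The interchange law therefore forces $\alpha p=\alpha q$. It follows that $C'$ contains $C$ as a full sub-$2$-category, that $C'(b,z)$, $C'(c,z)$ and $C'(z,z)$ are terminal, and that
\[C'(a,z)\cong C'(x,z)\cong[1].\]
Indeed, the $2$-category with these hom-categories has the universal property of the pushout.

In both $C$ and $C'$ the objects are partially ordered by the existence of $1$-cells, and the endomorphism categories are terminal. The skeletal filtration of the multisimplicial nerve shows that such a $2$-category $M$ has a finite homotopy type, with Euler characteristic
\[\chi(M)=\sum_{k\geq0}(-1)^k\sum_{y_0<\dots<y_k}\ \prod_{j=1}^k\chi\bigl(M(y_{j-1},y_j)\bigr).\]
Since $\chi(K)=0$, we get $\chi(C)=4-4+0=0$. In $C'$ every hom-category into $z$ is contractible. So the term of each chain in $C$ cancels that of the same chain extended by $z$, and $\chi(C')=1$. Hence $C\to C'$ is not a Thomason equivalence, a contradiction.

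By Lemma~\ref{lem:endpoint}, the only other case is that $\{1\}\to[1]$ is a trivial cofibration. It is excluded by reversing all $1$-cells in this example. For the cartesian product, $\alpha$ is an identity, every hom-category into $z$ is terminal, and the same computation applies.
\end{proof}

\end{document}
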